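\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{Persistent flow around optically induced conical intersections at any atom number and trap anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a condensate trapped around an optically induced conical intersection can have a flowing ground state at every atom number, however far the ring is from flat. We treat the three-dimensional two-state Gross-Pitaevskii energy with no adiabatic or thin-ring approximation. For miscible interactions and a trap symmetric about the optical node, the ground state is unique up to a phase and time reversal, and we give a necessary and sufficient condition for it to flow. Every flowing ground state has winding exactly $\pm\frac12$. Flow is automatic when the two internal states are balanced, and can otherwise be obtained by adjusting the detuning alone. For equal scattering lengths, a symmetric array of intersections binds one half-quantum vortex to each, with alternating signs.
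\end{abstract}

\maketitle

Persistent currents are among the main reasons for confining ultracold atoms in rings. In an ordinary stationary trap they are at best metastable, because the ground state of a scalar condensate is real and positive \cite{LSY}. A conical intersection (CI) at the center of the ring changes this. The adiabatic internal state reverses its sign on a circuit of the CI \cite{HLH,Berry}, so the spatial wavefunction must do so too, either by passing through a node or by flowing. The interference caused by this sign change has now been observed with trapped ions \cite{Valahu,Whitlow}.

Wallis, Gardiner and Hutson \cite{WGH} proposed making CIs in laboratory coordinates with polar molecules. Wallis and Hutson \cite{WH} extended the idea to atoms, using a magnetic field gradient and the node of a microwave or laser field. Both papers rely on the analysis in ref.\ \cite{WGH}, which keeps one adiabatic state, reduces the motion to one angle, assumes a small anisotropy, and compares one flowing and one static trial function. It predicts half-integer flow when the mean self-energy outweighs the anisotropy, and notes that offsetting the trap can help to meet this condition. It does not cover strongly distorted rings or the nonadiabatic region near the CI, and it does not exclude a third state of lower energy.

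Such competing states do occur in related systems. When the CI lies in momentum space \cite{Larson}, the half-quantum vortex gives way to other phases as the interactions grow \cite{Sinha,Rama}. Half-skyrmion ground states of optically coupled condensates have been found by weak-coupling and numerical methods \cite{Hu}. A coupling that changes sign also underlies the semifluxons of $0$--$\pi$ Josephson junctions \cite{Zenchuk}, which have proposed atomic analogues \cite{Walser}. On the rigorous side, uniqueness is known for two condensates with a uniform coupling \cite{Bao}, and a planar scalar particle encircling half a flux quantum has at most two ground states \cite{Helffer}. These results do not determine the ground state of the trap in ref.\ \cite{WH}.

The purpose of this paper is to determine that ground state within mean-field theory, without further approximation. The main tool is a reflection in the optical nodal plane, which restores a positivity argument in spite of the Berry phase. We combine it with a convexity argument of the kind used by Ignat {\em et al.}\ \cite{Ignat} for Ginzburg-Landau minimizers.

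We consider atoms with two internal states and use units with $\hbar^2/2m=1$. The coordinate $x$ is unrestricted, while $(y,z)$ lies in the cross section $D$ of a cavity. We take $D$ to be bounded, smooth, convex and symmetric about $y=0$, and the spinor $\psi=(\psi_1,\psi_2)$ vanishes on the wall. The dressed Hamiltonian is
\begin{equation}
H=-\nabla^2+\begin{pmatrix}V_1+\delta&h\\ h&V_2-\delta\end{pmatrix},
\label{eq:H}
\end{equation}
where $\delta$ sets the detuning. The functions $V_i$ and $h$ are real and smooth up to the wall, and $h$ is bounded. For sufficiently large $|x|$ we require
\begin{equation}
V_i=\omega^2x^2+\kappa_ix+w_i(y,z),\qquad \kappa_1>\kappa_2 ,
\label{eq:far}
\end{equation}
with $\omega>0$. Elsewhere the $V_i$ may be distorted by any amount. Until stated otherwise we assume mirror symmetry about the nodal plane $\Pi=\{y=0\}$:
\begin{equation}
V_i\ \text{even in }y,\quad h\ \text{odd in }y,\quad h>0\ \text{for }y>0 .
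\label{eq:mirror}
\end{equation}
The trap of ref.\ \cite{WH} is the case $h=(\hbar\Omega/2)\sin ky$, with $D$ inside $|y|<\pi/k$. The Zeeman slopes $\kappa_i$ need not be equal and opposite, so the cone may be tilted.

Write $\rho_i=|\psi_i|^2$ and $\rho=\rho_1+\rho_2$. A ground state of $N$ atoms minimizes
\begin{equation}
E[\psi]=\langle\psi|H|\psi\rangle+\tfrac12Q[\rho_1,\rho_2],\quad
Q=\int\sum_{ij}g_{ij}\rho_i\rho_j ,
\end{equation}
subject to $\int\rho=1$. Here $g_{ij}=8\pi Na_{ij}$ and the $a_{ij}$ are scattering lengths. We assume repulsive and miscible interactions,
\begin{equation}
g_{11},g_{22}>0,\qquad 0\le g_{12}\le\sqrt{g_{11}g_{22}},
\label{eq:misc}
\end{equation}
so that $Q$ is a nonnegative quadratic form. Equal scattering lengths are included.

We use several standard facts. The space of finite-energy states embeds compactly in $L^2$ and $L^4$. Every minimizing sequence therefore has a subsequence that converges to a ground state in the energy norm; we refer to this as compactness. A ground state satisfies $(H+U)\psi=\mu\psi$, with the diagonal mean field $U_i=\sum_jg_{ij}\rho_j$. Ground states and eigenfunctions of $H+U$ are smooth up to the wall. They tend to zero uniformly as $|x|\to\infty$, because $|\psi|$ is square integrable and obeys $-\nabla^2|\psi|\le C|\psi|$. We also use the strong maximum principle and Hopf's boundary lemma \cite{GT}.

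Half-integer quantization must be defined without assuming adiabatic motion or rotational symmetry. For a closed loop $\mathcal C$ on which $\psi^T\psi=\psi_1^2+\psi_2^2$ does not vanish, let
\begin{equation}
\ell(\mathcal C)=\frac1{4\pi}\oint_{\mathcal C}d\arg(\psi^T\psi).
\end{equation}
If $\psi=\Phi\chi$ with $\chi$ a real adiabatic state, then $\psi^T\psi=\Phi^2$, and $\ell$ is the rotational quantum number of refs.\ \cite{WGH,WH}. In general $\psi^T\psi=2\psi_+\psi_-$, where $\psi_\pm=(\psi_1\pm i\psi_2)/\sqrt2$. The current is proportional to $\mathbf J={\rm Im}\,\psi^\dagger\nabla\psi$, and the circulation is
\begin{equation}
\oint_{\mathcal C}\frac{\mathbf J}{\rho}\cdot d\mathbf r=2\pi\ell+\oint_{\mathcal C}\frac{|\psi_+|^2-|\psi_-|^2}{2\rho}\,d\arg\frac{\psi_+}{\psi_-}.
\end{equation}
The last term vanishes when the internal state follows adiabatically.

The energy is invariant under $R\psi=\sigma_z\psi(x,-y,z)$. Take a state of lowest energy among those with $R=\pm1$, and call its chemical potential $\mu_\pm$. In the mean field of that state, let $\lambda_\mp$ be the lowest eigenvalue of $H+U$ with the opposite value of $R$. Our central result is the following.

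\medskip\noindent{\em Result 1.} There are real spinors $u$ and $v$, with $Ru=u$ and $Rv=-v$, such that the ground states are exactly
\begin{equation}
\psi=e^{i\theta}(u\pm iv).
\label{eq:gs}
\end{equation}
Both $u$ and $v$ are nonzero if and only if
\begin{equation}
\lambda_-<\mu_+\quad\text{and}\quad\lambda_+<\mu_- .
\label{eq:crit}
\end{equation}
In that case the ground state flows, meaning that $\mathbf J\not\equiv0$. The zeros of $\psi^T\psi$ then lie on $\Pi$ within some range $|x|\le X$. Every loop that crosses $\Pi$ just twice, once at $x>X$ and once at $x<-X$, has $\ell=\pm\frac12$. If (\ref{eq:crit}) fails, then $\mathbf J\equiv0$ and $\ell=0$ on all loops.
\medskip

We begin the proof with the linear operator $H+U$, where $U$ is diagonal, bounded and even in $y$. In each sector $R=\pm1$ its lowest eigenvalue is simple, and the normalized eigenfunctions $\hat u$ and $\hat v$ can be chosen so that
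\begin{equation}
\hat u_1,\hat v_2>0\ \text{everywhere},\quad h\hat u_2,\,h\hat v_1<0\ \text{off }\Pi .
\label{eq:signs}
\end{equation}
To see this for $R=+1$, note that the first component is even, the second is odd, and the energy is twice an integral over $y>0$. Replacing a real lowest eigenfunction $(\xi_1,\xi_2)$ by $(|\xi_1|,-|\xi_2|)$ in $y>0$ cannot raise the energy, so it gives another one. Each modulus is a nonnegative supersolution of a scalar equation, the first on the whole domain and the second on $y>0$. Each is therefore strictly positive there or identically zero. The coupling would force both to vanish if one did, so both are positive. Thus $\xi_1$ and $\xi_2$ have fixed signs in $y>0$. The signs are opposite, since otherwise the replacement would lower the energy. No two such functions are orthogonal, so the eigenvalue is simple. The sector $R=-1$ is the same with the components exchanged. Hopf's lemma also gives
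\begin{equation}
\partial_y\hat u_2<0,\qquad\partial_y\hat v_1<0\qquad\text{on }\Pi .
\label{eq:hopf}
\end{equation}

The magnetic field gradient enters through the tails of these functions. Suppose that $\hat u$ and $\hat v$ have the same eigenvalue $\mu$ and that $U\to0$ as $|x|\to\infty$. We claim that, uniformly over $D$,
\begin{equation}
\frac{\hat u_1}{\hat v_2}\to0\ \ (x\to+\infty),\qquad
\frac{\hat v_2}{\hat u_1}\to0\ \ (x\to-\infty).
\label{eq:tails}
\end{equation}
Let $L_1$ and $L_2$ be the diagonal entries of $H+U-\mu$. Let $\varphi>0$ be the lowest Dirichlet eigenfunction of $-\partial_y^2-\partial_z^2+w_2-\delta$ on $D$, with eigenvalue $e$. Define
\begin{equation}
F_s=x^{\nu+s}e^{-\omega x^2/2-\beta x}\varphi(y,z),
\end{equation}
with $\beta=\kappa_2/2\omega$ and $2\omega\nu=\mu+\beta^2-e-\omega$. Differentiation gives, as $x\to+\infty$,
\begin{equation}
\begin{split}
L_2F_s&=[2\omega s+o(1)]F_s,\\
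L_1F_s&=[(\kappa_1-\kappa_2)x+O(1)]F_s .
\end{split}
\end{equation}
Since $h$ is bounded, there is an $x_0$ beyond which
\begin{equation}
\begin{gathered}
L_1F_{-1/2}\ge|h|F_{1/4},\qquad L_2F_{1/4}\ge|h|F_{-1/2},\\
L_2F_{-1/4}\le0,
\end{gathered}
\end{equation}
and beyond which the potentials in $L_1$ and $L_2$ exceed $|h|$. The eigenfunctions satisfy $L_1|\hat u_1|\le|h\hat u_2|$ and $L_2|\hat u_2|\le|h\hat u_1|$ away from their zeros, and $L_2\hat v_2\ge0$.

By Hopf's lemma at the wall, we can choose $A,c>0$ so that the three differences $|\hat u_1|-AF_{-1/2}$, $|\hat u_2|-AF_{1/4}$ and $cF_{-1/4}-\hat v_2$ are nonpositive at $x=x_0$. They vanish on the wall and at infinity. If the larger of the first two had a positive maximum in $x>x_0$, the inequalities would make its Laplacian positive there, which is impossible. The same applies to the third. Hence $\hat u_1/\hat v_2\le(A/c)x^{-1/4}$. Exchanging the components gives the other limit in (\ref{eq:tails}).

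We now turn to the condensate. Let $\psi^0$ be a normalized solution of the Gross-Pitaevskii equation, with densities $\rho_i^0$, mean field $U^0$ and chemical potential $\mu$. Expanding $Q$ gives, for every normalized $\psi$,
\begin{equation}
\begin{split}
E[\psi]-E[\psi^0]={}&\langle\psi|H+U^0-\mu|\psi\rangle\\
&+\tfrac12Q[\rho_1-\rho_1^0,\rho_2-\rho_2^0].
\end{split}
\label{eq:id}
\end{equation}
If $\mu$ is the lowest eigenvalue of $H+U^0$, both terms are nonnegative. The ground states are then exactly the normalized members of the lowest eigenspace whose mean field equals $U^0$.

To construct such a $\psi^0$, take any ground state and split its components into even and odd parts in $y$, $\psi_i=\psi_i^e+\psi_i^o$. For $y>0$ set
\begin{equation}
u=(|\psi_1^e|,-|\psi_2^o|),\qquad v=(-|\psi_1^o|,|\psi_2^e|).
\label{eq:rearr}
\end{equation}
Extend these by $Ru=u$ and $Rv=-v$, and put $\psi^0=u+iv$. The new densities are the averages of the old ones at $y$ and $-y$. The norm and trap energy are therefore unchanged, and $Q$ does not increase because it is convex. Taking moduli does not increase the kinetic energy. The original coupling energy is
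\begin{equation}
4\int_{y>0}h\,{\rm Re}\,(\psi_1^{e*}\psi_2^o+\psi_1^{o*}\psi_2^e),
\end{equation}
which is at least the new value $4\int_{y>0}h(u_1u_2+v_1v_2)$. Thus $\psi^0$ is a ground state, and its mean field $U^0$ is even.

Both $u$ and $v$ solve the linear equation with eigenvalue $\mu$. If nonzero, they overlap $\hat u$ and $\hat v$ by (\ref{eq:signs}), and so are positive multiples of them. When both are nonzero, $\mu$ is therefore the lowest eigenvalue. When $v=0$, insert $\sqrt{1-\epsilon^2}\,u+i\epsilon\hat v$ in (\ref{eq:id}). The densities change only at order $\epsilon^2$, so the energy changes by $\epsilon^2(\lambda-\mu)+O(\epsilon^4)$, where $\lambda$ is the eigenvalue of $\hat v$. Minimality requires $\lambda\ge\mu$, so $\mu$ is again the lowest eigenvalue. The case $u=0$ is the same.

If the lowest eigenvalue is simple, (\ref{eq:gs}) follows at once. Otherwise every ground state has the form $a\hat u+b\hat v$ and has mean field $U^0$. The odd part of its $U_1$ is $2\,{\rm Re}(a^*b)\sum_jg_{1j}\hat u_j\hat v_j$, and the sum is negative for $y>0$. Hence ${\rm Re}(a^*b)=0$. On $\Pi$ we have
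\begin{equation}
U_i^0=g_{i1}|a|^2\hat u_1^2+g_{i2}|b|^2\hat v_2^2 .
\end{equation}
The functions $\hat u_1^2$ and $\hat v_2^2$ are linearly independent on $\Pi$ by (\ref{eq:tails}), so $|a|$ and $|b|$ are fixed. This proves (\ref{eq:gs}).

To obtain the criterion, take a state of lowest energy with $R=+1$. Replacing its components by signed moduli leaves its densities unchanged and makes it the lowest eigenfunction of its own mean field in that sector. If $\lambda_-\ge\mu_+$, it is a ground state by (\ref{eq:id}), so $v=0$. Conversely, if $v=0$, it has the ground-state energy, and the trial function above gives $\lambda_-\ge\mu_+$. In the same way, $u=0$ if and only if $\lambda_+\ge\mu_-$. This proves (\ref{eq:crit}). A state with $u=0$ or $v=0$ is real up to a phase and nowhere zero, so it has $\mathbf J=0$ and $\ell=0$.

It remains to find the winding and current when both are nonzero. For $\psi=u+iv$,
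\begin{equation}
-\psi^T\psi=|v|^2-|u|^2-2i\,u\cdot v .
\label{eq:pair}
\end{equation}
By (\ref{eq:signs}), the imaginary part has the sign of $y$. On $\Pi$ the real part is $v_2^2-u_1^2$, which by (\ref{eq:tails}) has the sign of $x$ for $|x|>X$. On the loops specified, (\ref{eq:pair}) therefore winds once, as $x+iy$ does, and $\ell=\pm\frac12$.

Neither component of $\psi$ vanishes anywhere, so both have smooth phases $\theta_i$, and
\begin{equation}
\nabla\times(\mathbf J/\rho)=\nabla(\rho_1/\rho)\times\nabla(\theta_1-\theta_2).
\end{equation}
On $\Pi$ the phases are $\theta_1=0$ and $\theta_2=\pi/2$, and (\ref{eq:hopf}) gives $\partial_y(\theta_1-\theta_2)<0$. The $z$ component of the vorticity there is $\partial_x(\rho_1/\rho)\,\partial_y(\theta_1-\theta_2)$. Since $\rho_1/\rho$ goes from 1 to 0 as $x$ increases, the vorticity is not identically zero. This completes the proof of Result 1.

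The flow is persistent in a precise sense. The flowing ground states form two disjoint circles, labeled by the sign in (\ref{eq:gs}). By compactness, any normalized state of nearly minimal energy is close to one of them in the energy norm. As in ref.\ \cite{CL}, a continuous evolution that conserves norm and energy, and starts close enough to one circle, stays close to it for all time. The flow also has a simple signature. For $\psi=u+iv$, the real part of $\psi_-$ is $(u_1+v_2)/\sqrt2>0$, so all the vortices lie in $\psi_+$. A $\pi/2$ pulse that maps $\psi_\pm$ onto the bare states would reveal a vortex core in one cloud and none in the other.

We next show that condition (\ref{eq:crit}) can always be met. Call the trap {\em balanced} if $V_1(x,y,z)=V_2(-x,y,z)$, $h$ is even in $x$, $\delta=0$ and $g_{11}=g_{22}$. This allows any ellipticity and any ratio of the magnetic and optical gradients.

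\medskip\noindent{\em Result 2.} In a balanced trap the ground state flows for every $N>0$, with $\|u\|=\|v\|$. In any trap obeying (\ref{eq:far}), (\ref{eq:mirror}) and (\ref{eq:misc}), and for every $N>0$, it flows for a nonempty open set of detunings $\delta$. As $\delta$ varies, $\|v\|^2$ takes every value in $(0,1)$.
\medskip

In a balanced trap, $S\psi=\sigma_x\psi(-x,y,z)$ is a symmetry of $E$ and anticommutes with $R$. It therefore maps a ground state to a ground state with the opposite value of $\langle R\rangle$. All the states (\ref{eq:gs}) have $\langle R\rangle=\|u\|^2-\|v\|^2$, so this must vanish. The same anticommutation makes the lowest single-particle level exactly twofold degenerate. The interactions then select the complex superposition, as they do for bosons in degenerate orbitals \cite{Wu}.

For the general case we need the limit of a large uniform bias. Let $E_0$ be the energy at $\delta=0$, and add $B(\sigma_z\cos\alpha+\sigma_x\sin\alpha)$ to $H$. The lower eigenvector of this term is
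\begin{equation}
\chi_\alpha=\bigl(-\sin\tfrac\alpha2,\ \cos\tfrac\alpha2\bigr).
\end{equation}
The scalar functional $E_0[\phi\chi_\alpha]$ has a minimizer $\phi_\alpha>0$ that is unique up to a phase \cite{LSY}; call the minimum $e_\alpha$. Comparison with $\phi_\alpha\chi_\alpha$ shows that a ground state obeys
\begin{equation}
E_0[\psi]+2B\|\psi_\perp\|^2\le e_\alpha ,
\end{equation}
where $\psi_\perp$ is the spin component orthogonal to $\chi_\alpha$. As $B\to\infty$, the ground states thus remain bounded in the energy norm and $\psi_\perp\to0$. By lower semicontinuity, any limit minimizes the scalar functional. Hence, up to a phase,
\begin{equation}
\|\psi-\phi_\alpha\chi_\alpha\|\to0 .
\label{eq:bias}
\end{equation}
The limit is uniform in $\alpha$, since the argument applies along any convergent sequence of angles.

For $\alpha=0$ and $\pi$, uniqueness makes $\phi_\alpha$ even in $y$. It follows that $\|v\|^2\to1$ as $\delta\to+\infty$ and $\|v\|^2\to0$ as $\delta\to-\infty$. By Result 1 and compactness, $\|v\|^2$ is a continuous function of $\delta$. It therefore takes every intermediate value, which proves Result 2.

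As an example, consider the $^{87}$Rb trap of ref.\ \cite{WH}. The ring has radius $r_0=6$~$\mu$m, where the Zeeman and microwave energies are each about 1~$\mu$K. The rotational constant $\hbar^2/2mr_0^2$ is only about 0.08~nK. To make the ring flat on that scale, the two energies must be matched to about one part in $10^4$. Result 2 shows that no such matching is needed for the existence of the flow or for its quantization. A tilt of the cone, or a difference between $a_{11}$ and $a_{22}$, can be compensated with the detuning alone. We obtain no lower bound on the current or on the width of the detuning window, and we expect both to be small if the atoms must tunnel to complete a circuit.

The assumptions can be relaxed in two ways. First, start from a flowing case and change $V_i$ and $h$ by small bounded real functions with no symmetry. Change the $g_{ij}$ slightly as well, even in violation of (\ref{eq:misc}). As the changes tend to zero, the new ground states form a minimizing sequence for the original problem. They therefore approach the states (\ref{eq:gs}) in the energy norm, and locally uniformly by elliptic estimates. For small enough changes, every ground state still flows and has $\ell=\pm\frac12$ on any given loop where that held before. This matters for $^{87}$Rb, whose nearly equal scattering lengths put it close to the boundary of (\ref{eq:misc}), although we have not quantified the tolerance.

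Second, a weaker conclusion holds with no spatial symmetry at all. It requires a second control, a uniform coupling $\delta'\sigma_x$ that displaces the optical node.

\medskip\noindent{\em Result 3.} Drop (\ref{eq:mirror}). Assume instead that $h$ is not constant on any open set and that $g_{12}^2<g_{11}g_{22}$. For every $N>0$ there is a nonempty open set of $(\delta,\delta')$ on which every ground state breaks time-reversal symmetry and has a nonzero current ${\rm Im}\,\psi_i^*\nabla\psi_i$ in at least one component.
\medskip

The proof adapts the sign-change argument of Longuet-Higgins \cite{LH} to a nonlinear problem. We use unique continuation: a solution of $|\nabla^2\xi|\le C|\xi|$, with $C$ locally bounded, that vanishes on an open set vanishes throughout a connected domain \cite{RS}.

Suppose that a real ground state $\psi^0$ exists. Inserting $\sqrt{1-\epsilon^2}\,\psi^0+i\epsilon\xi$ in (\ref{eq:id}), for arbitrary real normalized $\xi$, shows that $H+U^0\ge\mu$. Since $Q$ is now positive definite, all ground states have the same $\rho_1$ and $\rho_2$ and solve the same linear equation. There is a ball on which $h+\delta'$ and both components of $\psi^0$ are nonzero, because one component cannot vanish on an open set where the coupling and the other component do not. On this ball any other real ground state equals $\pm\psi^0$ or $\pm\sigma_z\psi^0$. The second choice would require $(h+\delta')\psi^0=0$ there. By unique continuation, a real ground state is therefore unique up to sign.

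By compactness, the set of $(\delta,\delta')$ that admit a real ground state is closed, and $\pm\psi^0$ varies continuously on it. If this set were the whole plane, which is simply connected, the sign could be chosen continuously. On a large circle $(\delta,\delta')=B(\cos\alpha,\sin\alpha)$, the real overlap $\langle\phi_\alpha\chi_\alpha|\psi^0\rangle$ would then be continuous, and nonzero by (\ref{eq:bias}). But it changes sign when $\alpha$ advances by $2\pi$, which is a contradiction. The complement of the set is thus open and nonempty.

On that complement, suppose that both component currents vanish. The equation gives
\begin{equation}
\nabla\cdot{\rm Im}\,\psi_1^*\nabla\psi_1=(h+\delta')\,{\rm Im}\,\psi_1^*\psi_2 ,
\end{equation}
so ${\rm Im}\,\psi_1^*\psi_2=0$ everywhere. On a ball where one component is nonzero, $\psi$ is then real up to a constant phase. Unique continuation makes it so everywhere, which has been excluded. This proves Result 3. It does not assert a net mass current or a half-integer winding.

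We finally consider the arrays of CIs envisaged in ref.\ \cite{WH}. Let $h=h_0\sin ky$, make $y$ periodic over a whole number of wavelengths, and confine $z$ to an interval. Let the $V_i$ be even about every nodal plane $y=n\pi/k$, as for a row of identical microtraps. Write $f=(V_1-V_2)/2$, so that the seams of CIs are the lines $f=h=0$.

\medskip\noindent{\em Result 4.} Consider this array, or the single-node geometry (\ref{eq:mirror}). Assume that the trap is balanced, that $f$ has the sign of $x$, and that $g_{11}=g_{22}=g_{12}=g>0$. Then the ground state is unique up to a phase and complex conjugation. The zeros of $\psi^T\psi$ are exactly the seams, and on every loop that avoids them
\begin{equation}
\ell(\mathcal C)=\pm\frac1{4\pi}\oint_{\mathcal C}d\arg(f+ih),
\label{eq:array}
\end{equation}
with the same sign for all loops.
\medskip

Because $h$ may now change sign repeatedly, we reflect in $x$ instead. In the basis $e_\pm=(1,\pm1)/\sqrt2$, the diagonal potentials are even in $x$. The off-diagonal term is $f$, which is odd in $x$ and positive for $x>0$. The interaction $\frac g2\int\rho^2$ is unchanged by the change of basis. The arguments for (\ref{eq:signs}), (\ref{eq:id}) and (\ref{eq:rearr}) therefore apply with $x$, $f$ and $S$ in place of $y$, $h$ and $R$. All ground states have the same total density $\rho^0$, and they are exactly the lowest eigenfunctions of $H+g\rho^0$ with that density. The lowest eigenvalue in each sector of $S$ is simple.

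Let $R_n$ be reflection in the $n$th nodal plane combined with $\sigma_z$. Being unique, $\rho^0$ is invariant under all these reflections. Each $R_n$ anticommutes with $S$, so the lowest level is a doublet. Its $S=+1$ member is $P=pe_+-qe_-$, where $p>0$ is even in $x$, and $q$ is odd with the sign of $x$. Every $R_nP$ has $S=-1$ and a positive $e_-$ component, so all the $R_nP$ equal a single state $P'$. Thus $\hat u=(P+P')/\sqrt2$ has every $R_n=+1$, and $\hat v=(P-P')/\sqrt2$ has every $R_n=-1$. On each nodal plane,
\begin{equation}
\hat u=(p-q,0),\qquad\hat v=(0,p+q).
\end{equation}

States with these symmetries are determined by their values in one strip bounded by nodal planes, where $h$ has a fixed sign. The argument for (\ref{eq:signs}) applies in that strip, and the overall signs are fixed by $p>0$ at $x=0$. It gives $h\,\hat u\cdot\hat v<0$ off the nodal planes.

A ground state $a\hat u+b\hat v$ has a density that is even about the nodal planes, so ${\rm Re}(a^*b)=0$. Its density on those planes is even in $x$, so $|a|=|b|$. The ground states are therefore $e^{i\theta}(\hat u\pm i\hat v)/\sqrt2$. For $\psi=(\hat u+i\hat v)/\sqrt2$, the imaginary part of $-\psi^T\psi$ has the sign of $h$. Where $h=0$, its real part is $2pq$, which has the sign of $f$. Hence $\psi^T\psi$ vanishes on the seams, and the linear interpolation between $-\psi^T\psi$ and $f+ih$ vanishes nowhere else. Their winding numbers agree, which proves (\ref{eq:array}).

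Since $\partial_yh$ alternates from one node to the next, neighboring CIs carry opposite half-quantum vortices. A loop around one CI has $\ell=\pm\frac12$, and a loop around two neighbors has $\ell=0$. Of all the possible patterns of circulation, only the two alternating ones are ground states. This holds for every atom number, spacing and barrier height.

In conclusion, we have proved that half-integer persistent flow around an optically induced CI requires neither a flat ring, nor adiabatic motion, nor a large self-energy. For miscible condensates in traps symmetric about the optical node, the approximate condition of refs.\ \cite{WGH,WH} is replaced by the exact criterion (\ref{eq:crit}). This criterion holds automatically in balanced traps and can always be met by detuning. The results are for the two-state Gross-Pitaevskii model and neglect atom loss. Strongly immiscible mixtures, and the winding in traps far from mirror symmetry, remain open.

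\end{document}
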